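\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\title{Zero-sum Ramsey numbers of degenerate graphs\\ over arbitrary finite abelian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a $d$-degenerate graph with $n$ vertices and $m$ edges, and let $\Gamma$ be a finite abelian group whose order divides $m$. The zero-sum Ramsey number $R(G,\Gamma)$ is the least $N$ such that every coloring $E(K_N)\to\Gamma$ contains a copy of $G$ whose colors add up to zero. Katz, Lian, Malekshahian, and Shapiro conjectured that $R(G,\Gamma)=O_d(n)$, and proved this for graphs of bounded maximum degree.

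We prove the stronger bound $R(G,\Gamma)\le n+C|\Gamma|$ for every such $\Gamma$, provided that no set of $(\log m)^7$ vertices meets almost all edges of $G$. In particular, the conjecture holds over all finite abelian groups when $G$ has no isolated vertices and maximum degree at most $n/(\log n)^8$. We can take $C=O(d^3)$ unless $\Gamma$ has an element of order linear in $m$.
\end{abstract}

\section{Introduction}

Ramsey's theorem says that a large complete graph, edge-colored with $b$ colors, contains a monochromatic copy of any given graph $G$. We write $R_b(G)$ for the number of vertices needed. When the colors are elements of a group, one can ask instead for a copy of $G$ whose colors add up to zero. Bialostocki and Dierker \cite{BD} introduced this question as a graph analogue of the Erd\H{o}s--Ginzburg--Ziv theorem \cite{EGZ}.

\begin{defn}
Let $G$ be a graph and $\Gamma$ a finite abelian group. The \emph{zero-sum Ramsey number} $R(G,\Gamma)$ is the least $N$ such that every $c:E(K_N)\to\Gamma$ admits an injection $\varphi:V(G)\to V(K_N)$ with
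\[\sum_{uv\in E(G)}c(\varphi(u)\varphi(v))=0.\]
\end{defn}

Throughout, $G$ has $n$ vertices and $m$ edges, and logarithms are to base $2$. The number $R(G,\Gamma)$ is finite exactly when the exponent $\exp(\Gamma)$ divides $m$, since monochromatic copies are then zero-sum. Colorings by $0$ and $1$ show that $R(G,\ZZ_m)\ge R_2(G)$. So a linear bound valid for all groups of order $m$ can only hold for graphs whose classical Ramsey numbers are linear. Chv\'atal, R\"odl, Szemer\'edi, and Trotter \cite{CRST} showed that graphs of bounded degree have this property. Lee \cite{Lee}, settling the Burr--Erd\H{o}s conjecture, extended their theorem to the following class.

\begin{defn}
A graph is \emph{$d$-degenerate} if its vertices can be ordered so that each has at most $d$ earlier neighbors.
\end{defn}

Katz, Lian, Malekshahian, and Shapiro \cite{KLMS} proved the zero-sum analogue of \cite{CRST}: if $|\Gamma|$ divides $m$ and $G$ has maximum degree $\Delta$, then $R(G,\Gamma)\le C(\Delta)n$. They conjectured the analogue of Lee's theorem.

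\begin{conjecture}[\cite{KLMS}]\label{conj}
If $G$ is $d$-degenerate and $|\Gamma|$ divides $m$, then $R(G,\Gamma)\le C(d)n$.
\end{conjecture}

For graphs of unbounded degree, the work on this conjecture has concerned groups of prime order $p$. Colucci and D'Emidio \cite{CD} treated forests with $m=\Omega(p^2)$. Shapiro \cite{Shapiro} proved $R(G,\ZZ_p)\le n+(3+3d)p$ for $d$-degenerate graphs when $2d<p\le m/(2d(d+1)^2)$, and asked how to reach general groups and groups of order $m$. Heath and Simmons \cite{HS} treated graphs with a large $2$-packing. We obtain a bound of the same additive form for all finite abelian groups of order up to $m$, under one mild condition on $G$.

\begin{theorem}\label{main}
For all $d\ge1$ and $0<\eps\le1$ there is a constant $C$ with the following property. Let $G$ be a $d$-degenerate graph with $n$ vertices and $m$ edges. Let $\Gamma$ be a finite abelian group such that $|\Gamma|\le m$ and $\exp(\Gamma)$ divides $m$. Suppose that
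\begin{equation}\label{hyp}
e(G-Z)\ge\min\{\eps m,\ \exp(\Gamma)(\log m)^3\}\qquad\text{for all } Z\subset V(G)\text{ with }|Z|\le(\log m)^7 .
\end{equation}
Then
\[R(G,\Gamma)\le n+C|\Gamma|.\]
Moreover, there is $\delta_0=\delta_0(d,\eps)>0$ such that if $\exp(\Gamma)\le\delta_0m$, then one can take $C=O(d^3)$, with an absolute implied constant.
\end{theorem}

For large $n$, each of the conditions below implies \eqref{hyp}, and bounded $n$ is covered by Ramsey's theorem.

\begin{corollary}
Let $G$ be $d$-degenerate with no isolated vertices, and let $|\Gamma|$ divide $m$. Then $R(G,\Gamma)\le n+C|\Gamma|=O(n)$ in each of the following cases.
\begin{enumerate}[(i)]
\item $G$ has maximum degree at most $n/(\log n)^8$. Here $C=C(d)$.
\item $G$ has a matching of size $\eps n$. Here $C=C(d,\eps)$.
\item $\exp(\Gamma)\le(\log m)^4$ and $G$ has a matching of size $2(\log m)^7$. Here $C=C(d)$.
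\end{enumerate}
\end{corollary}

Part (i) raises the maximum degree allowed in \cite{KLMS} from a constant to $n^{1-o(1)}$. Parts (ii) and (iii) also allow vertices adjacent to the whole graph. We do not prove Conjecture~\ref{conj} in full: it remains open for graphs that violate \eqref{hyp}, such as $K_{2,t}$ together with an arbitrary fixed graph. For the same reason Theorem~\ref{main} does not contain the theorem of \cite{Shapiro}, which needs no such hypothesis.

The term $|\Gamma|$ is necessary. Let $G$ be a matching and $\Gamma=\ZZ_q$. Mark $q-1$ vertices of $K_{n+q-2}$ and color each edge by its number of marked ends. No copy of $G$ is zero-sum, so $R(G,\ZZ_q)\ge n+q-1$. The two regimes for $C$ are necessary as well. Graham, R\"odl, and Ruci\'nski \cite{GRR} found graphs of maximum degree $d$ with $R_2(G)\ge2^{\Omega(d)}n$, so $C$ must be exponential in $d$ when $\Gamma=\ZZ_m$. The theorem shows that, under \eqref{hyp}, such growth requires $\Gamma$ to have a cyclic subgroup of order comparable to $m$. For exact results on particular graphs and groups, see the survey \cite{Caro} and the recent papers \cite{ChiHe,WW}.

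\section{Theorem \ref{main}}

This section states the key lemmas and deduces Theorem~\ref{main} from them. The two longer lemmas are proved in Section~\ref{sec:proofs}. We use two known results.

\begin{theorem}[Kneser \cite{Kneser}]\label{kneser}
Let $A_1,\dots,A_s$ be non-empty subsets of a finite abelian group, and let $\Lambda$ be the stabilizer of their sum. Then $|A_1+\dots+A_s|\ge|\Lambda|+\sum_i\big(|A_i+\Lambda|-|\Lambda|\big)$.
\end{theorem}

\begin{theorem}[Lee \cite{Lee}; for more than two colors, see Chen and Lin {\cite[Section 4]{ChenLin}}]\label{lee}
For all $b$ and $d$ there is $C^*$ such that $R_b(H)\le C^*|V(H)|$ for every $d$-degenerate graph $H$.
\end{theorem}

Theorem~\ref{lee} is needed only when $\exp(\Gamma)$ is linear in $m$.

\subsection{Terminology}

Fix $d,\eps,G,\Gamma$ as in Theorem~\ref{main}, and a coloring $c$ of a complete host graph. We may assume that $\Gamma$ is non-trivial. Isolated vertices can be embedded last, so we assume there are none, and hence $n\le2m$. By Ramsey's theorem we may also assume that $m\ge m_0$ for a large $m_0=m_0(d,\eps)$. The constants in $O(\cdot)$ are absolute unless a subscript says otherwise. Put
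\[
\rho=\exp(\Gamma),\quad \lambda=1+\log|\Gamma|,\quad \ell=2+\log(|\Gamma|/\rho),\quad w=\lceil\rho/\lambda^2\rceil,\quad L=\lambda(w-1),
\]
and let $\mu=\min\{\eps m,\rho(\log m)^3\}$. Then
\begin{equation}\label{params}
2\le\ell\le\lambda\le2\log m,\qquad \lambda L\le\rho,\qquad w\le L+1,\qquad\lambda^2w=O(|\Gamma|).
\end{equation}
For a finite abelian group $A$, let $\tau(A)=\min\{2|A|,\rho\ell^2\}$ and $A[k]=\{a\in A:ka=0\}$. We have $|A[k]|=|A/kA|$, and $k\Gamma$ has an element of order at least $\rho/k$. Hence every subgroup $P\le\Gamma$ satisfies
\begin{equation}\label{torsion}
|(\Gamma/P)[k]|\le|\Gamma[k]|\le k|\Gamma|/\rho .
\end{equation}
For a host vertex $y$ and a set $Y$ of other host vertices, we write $c(yY)=\sum_{x\in Y}c(xy)$. Given an ordering of $V(G)$, the \emph{owner} of a vertex is its last neighbor.

\subsection{Proof overview and key lemmas}

As in \cite{CD,KLMS,Shapiro}, we keep several possible images for some low-degree vertices of $G$, and call such a set of alternatives a \emph{gadget}. The resulting edge sums form a sumset, which we want to contain $0$. We take three further ideas from \cite{KLMS}: passing to a quotient whenever the sumset contains a coset, describing $c$ modulo a subgroup by a vertex coloring, and grouping the vertices of $G$ into blocks whose degree sums cancel that vertex coloring.

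The gadgets in \cite{KLMS} are vertex-disjoint, and a degenerate graph may have far too few of those. Our gadgets share vertices. When we fail to find one, we therefore learn the structure of $c$ only outside a graph of exceptional edges, and the vertices already embedded need not respect that structure. We discard those vertices and start again.

There can be about $\log|\Gamma|$ restarts, so each must be cheap. To this end we track two subgroups $Q\le P$. The first is generated by gadgets that swap the images of two vertices, and $P/Q$ is generated by gadgets that move one vertex. A failure shrinks one of the two subgroups, at a cost roughly proportional to its order, so the costs form geometric series.

The first lemma lets us embed a small part of $G$ before the rest.

\begin{lemma}\label{closure}
Let $H$ be $d$-degenerate and $S\subset V(H)$. Let the \emph{closure} $\overline S$ be the smallest superset of $S$ such that no vertex outside $\overline S$ has more than $2d$ neighbors in $\overline S$. Then $|\overline S|\le2|S|$.
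\end{lemma}
\begin{proof}
We obtain $\overline S$ by repeatedly adding a vertex with more than $2d$ neighbors in the current set. After $a$ additions the set spans at least $2da$ edges and at most $d(|S|+a)$ edges. So $a\le|S|$.
\end{proof}

The next lemma supplies the gadget vertices. It is the only place where \eqref{hyp} is used.

\begin{lemma}\label{select}
There are an integer $1\le k\le6d$, an independent set $J$ of vertices of degree $k$ with $|J|\ge\mu/(200d^3)$, and an ordering $\prec$ of $V(G)$, such that each vertex has at most $3d$ earlier neighbors and owns at most $w$ vertices of $J$.
\end{lemma}
\begin{proof}
Let $Z_0=\emptyset$. Given $Z_i$, put $G_i=G-\overline{Z_i}$ and $m_i=e(G_i)$. Form $Z_{i+1}$ by adding to $Z_i$ the vertices of degree more than $m_i/(\log m)^5$ in $G_i$. There are at most $2(\log m)^5$ of these. For $i\le\log m+1$, Lemma~\ref{closure} gives $|\overline{Z_i}|\le(\log m)^7$, so $m_i\ge\mu>0$. Hence $m_{i+1}\ge m_i/2$ for some $i\le\log m$. Put $Z=\overline{Z_{i+1}}$ and $G'=G-Z$. Then
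\[e(G')\ge\mu\qquad\text{and}\qquad\Delta(G')\le2e(G')/(\log m)^5.\]

Let $\prec$ list $Z$ first and $V(G')$ second, each in degeneracy order. Every vertex has at most $3d$ earlier neighbors. The graph $G'$ has at least $e(G')/d$ non-isolated vertices. At least half of them have degree at most $4d$ in $G'$, and so at most $6d$ in $G$. As $G$ is $(d+1)$-colorable, these include an independent set of at least $e(G')/(24d^3)$ vertices with a common degree $k$ in $G$.

Each vertex of this set has its owner in $G'$, so no vertex owns more than $\Delta(G')$ of them. Keep $w$ of them for each owner, or all of them if there are fewer. What remains has size at least $\min\{e(G'),w(\log m)^5/2\}/(24d^3)$. Since $w\ge\rho/(2\log m)^2$, this is at least $\mu/(200d^3)$.
\end{proof}

Fix $k$, $J$ and $\prec$, and let
\[\sigma=\lfloor|J|/(25k)\rfloor\ge\mu/(10^5d^4).\]
Choose $\delta=\delta(d,\eps)>0$ so that $y(2+\log(1/y))^2\le\eps/(10^5d^4)$ for all $0<y\le\delta$. As $m$ is large,
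\begin{equation}\label{budget}
(\lambda+k)w\le\sigma,\qquad\text{and}\qquad\rho\ell^2\le\sigma\ \text{ if }\rho\le\delta m.
\end{equation}
For the first inequality, note that $\rho/\lambda\le\min\{\rho,m/\log m\}$. If $\rho>\delta m$, we call $\Gamma$ \emph{nearly cyclic}. In that case $\mu=\eps m$, and the three numbers
\[K=\lceil2m/\sigma\rceil,\qquad|\Gamma[k]|,\qquad m/|\Gamma|\]
are bounded in terms of $d$ and $\eps$.

We next bound the number of two-valued gadgets needed to generate a subgroup. The estimate is of the same kind as the classical bound on the Davenport constant (see \cite{AGP}).

\begin{lemma}\label{growth}
Let $\Lambda_0,A\le\Gamma$, let $a_1,a_2,\ldots\in A$, and put $B_i=\Lambda_0+\{0,a_1\}+\dots+\{0,a_i\}$. Let $\Lambda_i$ be a largest subgroup that contains $\Lambda_{i-1}$ and has a coset inside $B_i$. Then $a_i\notin\Lambda_{i-1}$ for at most $\tau((A+\Lambda_0)/\Lambda_0)$ indices $i$.
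\end{lemma}
\begin{proof}
Every $\Lambda_i$ lies in $A+\Lambda_0$. Consider a maximal interval of indices $i$ on which $\Lambda_{i-1}$ equals a fixed $\Lambda$, and put $\bar A=(A+\Lambda_0)/\Lambda$. For $i$ in the interval, let $B\subset\bar A$ be the image of the sum of the sets $\{0,a_j\}$ over the earlier indices $j$ of the interval.

By the maximality of $\Lambda_{i-1}$, the set $B$ contains no coset of a non-trivial subgroup. So if $a_i\notin\Lambda$, then each coset of $\langle a_i\rangle$ in $\bar A$ that meets $B$ contains an element of $(B+a_i)\setminus B$. Adding $\{0,a_i\}$ thus increases $|B|$ by at least $\lceil|B|/\rho\rceil$. After $\rho$ such steps $|B|>\rho$, and every $\rho$ further steps double $|B|$. Hence the interval has at most $\min\{|\bar A|,\rho\ell\}$ indices with $a_i\notin\Lambda$.

The order of $\bar A$ at least halves from one interval to the next, so the total is at most $2|(A+\Lambda_0)/\Lambda_0|$. Also, at most $\ell-1$ intervals have $|\bar A|>\rho$, so the total is at most $\rho\ell(\ell-1)+2\rho\le\rho\ell^2$.
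\end{proof}

When $\Gamma$ is nearly cyclic, $J$ may be too small for two-valued gadgets to suffice. We then need gadgets with many values.

\begin{defn}
Let $\Gamma$ be nearly cyclic and let $V$ be a set of host vertices. A $k$-set $Y\subset V$ is \emph{$t$-poor in $V$} if some set of fewer than $2K$ elements of $\Gamma$ contains $c(yY)$ for all but at most $t$ vertices $y\in V\setminus Y$. The set $V$ is \emph{$t$-diverse} if $|V|>t$ and, for every $(k-1)$-set $Y_0\subset V$, fewer than $(|V|-t)/2$ vertices $x\in V\setminus Y_0$ make $Y_0\cup\{x\}$ $t$-poor in $V$.
\end{defn}

Deleting at most $t'$ vertices from a $(t+t')$-diverse set leaves a $t$-diverse set.

\begin{lemma}\label{diverse}
Let $\Gamma$ be nearly cyclic and $t\ge n$. There is $C_2=C_2(d,\eps)$ such that every set of at least $C_2t$ host vertices contains a monochromatic copy of $G$ or a $t$-diverse subset.
\end{lemma}

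The following definition records what we know about $c$ at the start of an attempt to embed $G$.

\begin{defn}
A \emph{model} is a tuple $\cM=(V,Q,P,g,\gamma,E)$. Here $V$ is a set of host vertices, $Q\le P\le\Gamma$ are subgroups, $g:V\to\Gamma$, $\gamma\in\Gamma$, and $E$ is a graph on $V$. We require that
\begin{enumerate}[(M1)]
\item $c(xy)-g(x)-g(y)-\gamma\in Q$ for all distinct $x,y\in V$ with $xy\notin E$;
\item $kg(x)\in P$ for all $x\in V$;
\item $\Delta(E)\le(w-1)\log(|\Gamma|/|Q|)$.
\end{enumerate}
The \emph{classes} of $\cM$ are the non-empty fibers of $g$ modulo $P$. The model is \emph{heavy} if $\max\{\tau(Q),\tau(P/Q)\}>\sigma$.
\end{defn}

By (M3) we have $\Delta(E)\le L$. By (M2) and \eqref{torsion}, the number of classes is at most
\begin{equation}\label{classes}
\min\{|\Gamma/P|,\ k|\Gamma|/\rho\}.
\end{equation}
By \eqref{budget}, heavy models exist only when $\Gamma$ is nearly cyclic. We can now state the main embedding lemma.

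\begin{lemma}\label{embed}
There is $C_0=C_0(d,\eps)$, with $C_0=O(d^3)$ if $\Gamma$ is not nearly cyclic, for which the following holds. Let $\cM$ be a model with $|V|>n+C_0|\Gamma|$. If $\cM$ is heavy, put $\theta=1$ and assume that $V$ is $(n+C_0|\Gamma|)$-diverse. Otherwise put $\theta=0$. Then either $V$ contains a zero-sum copy of $G$, or there is a model $(V',Q',P',g',\gamma',E')$ with $V'\subset V$ that satisfies one of the following.
\begin{enumerate}[(a)]
\item $Q'\subsetneq Q$, $P'=P$, $g'\equiv g\pmod P$ on $V'$, and
\[|V\setminus V'|=O\big(d^3(|Q|+\lambda w)+d^2(L+1)\nu+\theta m\big),\]
where $\nu$ is the number of classes of $\cM$ that are disjoint from $V'$.
\item $Q'=Q$, $P'\subsetneq P$, and $|V\setminus V'|=O\big(d^3(|P|+\lambda w)+\theta m\big)$.
\end{enumerate}
\end{lemma}

\subsection{Proof of Theorem \ref{main}}

\begin{proof}[Proof of Theorem~\ref{main}]
Consider any sequence of models in which each arises from the previous one as in (a) or (b). It has at most $2\lambda$ steps. We bound the total number of vertices lost.

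The terms $|Q|$ from steps (a) sum to at most $2|\Gamma|$, and so do the terms $|P|$ from steps (b). The terms $\lambda w$ sum to $O(|\Gamma|)$ by \eqref{params}.

While $P$ is fixed, classes can disappear but cannot appear or split. So the values of $\nu$ for a given $P$ sum to at most \eqref{classes}. The subgroup $P$ takes at most $\lambda$ values, and $|\Gamma/P|$ at least doubles whenever it changes. Hence the terms $(L+1)\nu$ sum to at most
\[\lambda L\cdot k|\Gamma|/\rho+2|\Gamma|\le(k+2)|\Gamma|.\]

A heavy model has $|Q|>m/K$ or $|P/Q|>m/K$. In the first case $|P||Q|\in(m^2/K^2,m^2]$, and in the second $|P||Q|\in(m/K,Km)$. This product at least halves in every step, so $O_{d,\eps}(1)$ of the models are heavy. They occur only when $m=O_{d,\eps}(|\Gamma|)$.

Altogether at most $C_1|\Gamma|$ vertices are lost, where $C_1=C_1(d,\eps)$, and $C_1=O(d^3)$ if $\Gamma$ is not nearly cyclic. Put $t=n+(C_0+C_1)|\Gamma|$.

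If $\Gamma$ is not nearly cyclic, let $V_0$ be any set of more than $t$ host vertices. If $\Gamma$ is nearly cyclic, then $t=O_{d,\eps}(|\Gamma|)$, and we apply Lemma~\ref{diverse} to a set of $\lceil C_2t\rceil$ host vertices. A monochromatic copy of $G$ is zero-sum, so we may assume that we obtain a $t$-diverse set $V_0$.

Start from the model $(V_0,\Gamma,\Gamma,0,0,\emptyset)$ and apply Lemma~\ref{embed} repeatedly. Its hypotheses hold each time, because at most $C_1|\Gamma|$ vertices of $V_0$ have been lost. Outcomes (a) and (b) cannot occur forever, so we find a zero-sum copy of $G$. The last statement of the theorem follows with $\delta_0=\min\{\delta,1/m_0\}$.
\end{proof}

\section{Proof of Lemmas \ref{diverse} and \ref{embed}}\label{sec:proofs}

We first prove Lemma~\ref{diverse}, which is independent of the rest. For Lemma~\ref{embed}, we order $G$ and split it into blocks, and give embedding rules that force the edge sum into $P$. We then try to generate $P$ with gadgets, in three phases.

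\subsection{Finding a monochromatic copy}

The second half of this proof adapts the usual reduction of local Ramsey numbers to ordinary ones \cite{TT}.

\begin{proof}[Proof of Lemma~\ref{diverse}]
Let $V$ be the given set, and suppose that it has no $t$-diverse subset. Then there are a $(k-1)$-set $Y_0$ and a set $X\subset V\setminus Y_0$ with $|X|\ge(|V|-t)/2$ such that $Y_0\cup\{x\}$ is $t$-poor in $V$ for each $x\in X$. Let $S_x$ be the corresponding set of values. As $X$ is not $t$-diverse either, some $k$-set $Y\subset X$ is $t$-poor in $X$, say with set of values $S$.

For all but at most $(k+1)t$ vertices $y\in X\setminus Y$ we have
\[k\,c(yY_0)=\sum_{x\in Y}\big(c(yY_0)+c(xy)\big)-c(yY)\in\sum_{x\in Y}S_x-S.\]
Let $X'$ be the set of these $y$. On $X'$ the values $c(yY_0)$ lie in a set $\Psi$ of size at most $(2K)^{k+1}|\Gamma[k]|$. So for each $x\in X'$, all but at most $t$ of the edges at $x$ inside $X'$ have their color in $T_x=S_x-\Psi$. The sets $T_x$ have size at most some $b=b(d,\eps)$.

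Call an edge $xy$ inside $X'$ \emph{bad} if $c(xy)\notin T_x\cap T_y$. There are at most $t|X'|$ bad edges. So the set $X_0$ of vertices lying on at most $4t$ bad edges has size at least $|X'|/2$. Take $C^*$ from Theorem~\ref{lee} for $b+1$ colors. For $T\subset\Gamma$, put $X_T=\{x\in X_0:T\subset T_x\}$, and choose $T$ maximal subject to
\[|X_T|\ge|X_0|/(8bC^*)^{|T|}.\]
Then $|T|\le b$, and $|X_T|\ge8C^*t$ if $C_2$ is large enough.

By maximality, each color outside $T$ belongs to $T_y$ for fewer than $|X_T|/(8bC^*)$ vertices $y\in X_T$. Hence each $x\in X_T$ lies on at most $D=4t+|X_T|/(8C^*)$ edges inside $X_T$ whose color is not in $T$. Merge all colors outside $T$ into one. Let $H$ be the disjoint union of $G$ and a star with $\lfloor D\rfloor+1$ edges. Then $H$ is $d$-degenerate and has at most $n+D+2\le|X_T|/C^*$ vertices, so $X_T$ contains a monochromatic copy of $H$. The star does not fit in the merged color. We have therefore found a copy of $G$ that is monochromatic under $c$.
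\end{proof}

\subsection{Ordering and blocks}

Fix a model $\cM$ as in Lemma~\ref{embed}. Put
\[\tau_1=\min\{\tau(Q),\sigma\},\qquad\tau_2=\min\{\tau(P/Q),\sigma\},\qquad s=\lfloor5(\tau_1+\lambda w)\rfloor.\]
Choose disjoint sets $J_1,J_2\subset J$ with
\[|J_1|=k(\theta\sigma+2s+w)+k^2w,\qquad|J_2|=\lfloor\tau_2\rfloor+1.\]
This is possible because \eqref{budget} gives $|J_1|\le23k\sigma$ and $|J_2|\le2\sigma$.

In the graph $G-J$, let $S_1$ be the closure of $N(J_1)$ and let $S_2$ be the closure of $S_1\cup N(J_2)$. We will embed $G-J$ in the following order: first $S_1$, then $S_2\setminus S_1$, then the rest, with each part ordered by $\prec$. In this order every vertex has at most $5d$ earlier neighbors, and the vertices of $J_1$ keep their owners. If $\theta=0$, then Lemma~\ref{closure} gives
\begin{equation}\label{sizes}
|S_1|+|J_1|=O\big(d^3(|Q|+\lambda w)\big),\qquad|S_2|+|J_1|+|J_2|=O\big(d^3(|P|+\lambda w)\big).
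\end{equation}

For each residue modulo $k$, list in embedding order the vertices of $G-J$ whose degree in $G$ has that residue. Given $0\le i<k$, skip the first $i$ vertices of each list and cut the remainder into consecutive groups of $k$ vertices. These groups are the \emph{ordinary blocks}. The skipped and leftover vertices of all lists form one further block, of size less than $2k^2$. The degree sum of an ordinary block is divisible by $k$. The degree sum of the further block is therefore congruent to $2m$ modulo $k$.

Every vertex that is not among the last $k-1$ of its list is the first vertex of an ordinary block for exactly one $i$. The other vertices own at most $k^2w$ vertices of $J_1$. So we can choose $i$ such that at least $\theta\sigma+2s+w$ vertices of $J_1$ have an owner that is first in its block.

List these vertices of $J_1$ in the order of their owners. Let $J_0$ consist of the first $\theta\sigma$ and $J'$ of the next $s$. Skip $w$ vertices, and let $J''$ consist of the next $s$. No vertex owns more than $w$ vertices of $J$, so the owners of $J''$ come strictly after those of $J_0\cup J'$. Fix a bijection $u\mapsto u'$ from $J''$ to $J'$.

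\subsection{The embedding rules}

We build an injection $\varphi:V(G)\setminus J\to V$. Along the way we reserve \emph{candidate} images for some vertices of $J$, and we set aside a \emph{bin} of host vertices for each block that has been started but not finished. At any time there are at most $k+1$ such blocks. Each bin has size
\[M=2k^2+\lceil6dL\rceil+w=O\big(d^2(L+1)\big).\]
A host vertex is \emph{used} if it is an image or a candidate. It is \emph{free} if it is not used and not in a bin. A class is \emph{low} if it has at most $3M$ free vertices. A host vertex \emph{conflicts} with an embedded vertex $v$ if it is joined to $\varphi(v)$ in $E$.

The next vertex $v$ of $G-J$ is embedded as follows.
\begin{itemize}
\item Suppose $v$ is first in its block. A host vertex is \emph{eligible} if it is free, its class is not low, and it conflicts with no earlier neighbor of $v$. We map $v$ to an eligible vertex, and take $M$ further free vertices of the same class as the bin of the block.
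\item Otherwise we map $v$ to an unused vertex in the bin of its block that conflicts with no earlier neighbor of $v$. There is one, since $M>2k^2+5dL$.
\end{itemize}
When a block is finished, the unused vertices of its bin become free again. The choice among eligible vertices is arbitrary unless one of the phases below prescribes it.

Those phases reserve at most $2K$ candidates for each vertex of $J_0$, two for each pair $\{u,u'\}$, and two for each vertex of $J_2$. Candidates are always taken from the free vertices. When $\theta=1$ we have $2K\sigma\le6m$. So at most $n+6\theta m+|J_2|$ vertices are ever used, and this is $O(m)$.

\begin{claim}\label{room}
For a suitable $C_0$ as in Lemma~\ref{embed}, the following holds at all times. Given any $6d$ or fewer embedded vertices, all but at most $n+C_0|\Gamma|$ vertices of $V$ are free, lie in classes that are not low, and conflict with none of the given vertices.
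\end{claim}
\begin{proof}
We have $|J_2|\le2|\Gamma|+1$ and $\theta m\le|\Gamma|/\delta$. The bins hold at most $(k+1)M=O(d^3|\Gamma|)$ vertices. By \eqref{params} and \eqref{classes}, the low classes contain at most
\[3M\min\{|\Gamma|,k|\Gamma|/\rho\}=O(d^3|\Gamma|)\]
free vertices. Conflicts exclude at most $6dL\le6d|\Gamma|$ more.
\end{proof}

In particular, an eligible vertex always exists.

\subsection{Generating $P$}

Since $J$ is independent and the candidate sets are disjoint, the alternatives in different gadgets can be chosen independently. Each gadget has a set of possible contributions to the edge sum. We maintain a subgroup $\Lambda$ such that the sum of these sets contains a coset of $\Lambda$. Initially $\Lambda=\{0\}$.

\paragraph{Phase 0: a subgroup of order at least $K$.}
This phase takes place only if $\cM$ is heavy. Put $t_0=n+C_0|\Gamma|$, and suppose that we are about to embed an owner $z$ of $J_0$. There are at least $|V|-t_0$ eligible vertices. For each $u\in J_0$ owned by $z$, fewer than $(|V|-t_0)/2$ choices of $\varphi(z)$ make $\varphi(N(u))$ $t_0$-poor in $V$. By averaging, some eligible choice makes $\varphi(N(u))$ not $t_0$-poor for at least half of these $u$. We take this choice and form the bin.

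For each such $u$, Claim~\ref{room} lets us reserve $2K$ candidates $y$ that conflict with no neighbor of $u$ and have distinct values $c(y\,\varphi(N(u)))$. When all owners of $J_0$ are embedded, we have at least $\sigma/2$ sets of $2K$ values each. Let $\Lambda$ be the stabilizer of their sum. If $|\Lambda|<K$, then Theorem~\ref{kneser} shows that the sum has more than $K\sigma/2\ge m\ge|\Gamma|$ elements, which is impossible. So $|\Lambda|\ge K$.

\medskip
In Phases 1 and 2, the two contributions of each gadget differ by some element $a_i$. We update $\Lambda$ as in Lemma~\ref{growth}, taking $\Lambda_0$ to be its value at the start of the phase. In Phase 1 all $a_i$ lie in $Q$. In Phase 2 all $a_i$ lie in $P$, and $\Lambda_0\supset Q$. We claim that
\begin{equation}\label{steps}
\text{in Phase $j\in\{1,2\}$, at most $\tau_j$ gadgets have $a_i\notin\Lambda_{i-1}$.}
\end{equation}
Indeed, Lemma~\ref{growth} gives the bounds $\tau(Q)$ and $\tau(P/Q)$, which suffice if $\cM$ is not heavy. If $\cM$ is heavy, it also gives the bound $2|\Gamma|/K\le\sigma$.

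\paragraph{Phase 1: generating $Q$ by swaps.}
Suppose that $Q\not\subset\Lambda$ and that we are about to embed an owner $z$ of $J''$. Let $u_1,\dots,u_r$ be the vertices of $J''$ that it owns, so $r\le w$. For each $i$, the sets $N(u_i)\setminus\{z\}$ and $N(u_i')$ are already embedded. Let $F_i$ be the set of host vertices that conflict with a vertex of these two sets, so that $|F_i|\le2kL$. For an eligible vertex $x$ and a free vertex $y\ne x$, put
\[\psi_{i,x}(y)=c(xy)+c\big(y\,\varphi(N(u_i)\setminus\{z\})\big)-c\big(y\,\varphi(N(u_i'))\big).\]
An \emph{$i$-swap for $x$} is a pair $y,y'$ of free vertices outside $\{x\}\cup N_E(x)\cup F_i$ such that
\[\psi_{i,x}(y)-\psi_{i,x}(y')\notin\Lambda.\]
If $\varphi(z)=x$, then $u_i$ and $u_i'$ can be mapped to $y$ and $y'$ in either order. The two contributions differ by $\psi_{i,x}(y)-\psi_{i,x}(y')$. This difference lies in $Q$ by (M1), because $u_i$ and $u_i'$ have the same degree and so the terms involving $g$ and $\gamma$ cancel.

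Suppose that some eligible $x$ has disjoint $i$-swaps for $\lceil r/4\rceil$ different indices $i$. Then we put $\varphi(z)=x$ and reserve these swaps. We form the bin afterwards, which is possible because at most $2w+1\le2M+1$ vertices were taken from a class that was not low. We then update $\Lambda$, one swap at a time. If there is no such $x$, Phase 1 \emph{fails} and we stop.

If Phase 1 does not fail, it reaches $Q\subset\Lambda$. Otherwise it would reserve at least $s/4>\tau_1+\lambda w$ swaps. A swap can have $a_i\in\Lambda_{i-1}$ only if $\Lambda$ changed earlier at the same owner. This happens at fewer than $\lambda$ owners, and so affects at most $\lambda w$ swaps. This contradicts \eqref{steps}.

\begin{claim}
If Phase 1 fails, then outcome (a) of Lemma~\ref{embed} holds.
\end{claim}
\begin{proof}
Let $X$ be the set of eligible vertices at the moment of failure. For each $x\in X$, take a maximal family of disjoint swaps for $x$ with distinct indices, and let $W(x)$ be its vertex set. The family has fewer than $r/4$ members, so
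\[|W(x)|\le2(\lceil r/4\rceil-1)\le w-1.\]
For every index $i$ that the family does not use, $\psi_{i,x}$ is constant modulo $\Lambda$ on the free vertices outside $\{x\}\cup N_E(x)\cup W(x)\cup F_i$.

Let $F$ be the set of vertices that lie in at least $r/4$ of the sets $F_i$. Then $|F|\le8kL$. Fix $x_0\in X$ and put
\[U=X\setminus\big(F\cup\{x_0\}\cup N_E(x_0)\cup W(x_0)\big).\]
Let $x\in U$, and let $y,y'\in U$ lie outside $\{x\}\cup N_E(x)\cup W(x)$. We want an index $i$ that is used by neither of the families for $x$ and $x_0$, and that has $y\notin F_i$ and $y'\notin F_i$. Each of these four conditions excludes fewer than $r/4$ indices, so there is such an $i$. Comparing $\psi_{i,x}$ with $\psi_{i,x_0}$ gives
\begin{equation}\label{fourcycle}
c(xy)-c(xy')-c(x_0y)+c(x_0y')\in\Lambda.
\end{equation}

Write $\tilde c(xy)=c(xy)-g(x)-g(y)-\gamma$ and $Q'=Q\cap\Lambda\subsetneq Q$. The left side of \eqref{fourcycle} is unchanged when $c$ is replaced by $\tilde c$. None of its four edges is in $E$, so it lies in $Q'$. Put $h(y)=\tilde c(x_0y)\in Q$ for $y\in U$. It follows that for each $x\in U$ there is $\beta(x)\in Q$ with
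\begin{equation}\label{row}
\tilde c(xy)\equiv h(x)+h(y)+\beta(x)\pmod{Q'}\qquad\text{for all }y\in U\setminus\big(\{x\}\cup N_E(x)\cup W(x)\big).
\end{equation}

Let $V'$ be a largest subset of $U$ on which $\beta$ is constant modulo $Q'$, say congruent to $\beta_0$. At least $|U|\,|U\setminus V'|/2$ pairs $xy$ in $U$ have $\beta(x)\not\equiv\beta(y)$. By \eqref{row}, each such pair has $xy\in E$, or $y\in W(x)$, or $x\in W(y)$. There are at most $|U|(L/2+w-1)$ pairs of that kind. Hence $|U\setminus V'|\le3L$.

On $V'$ define $g'=g+h$ and $\gamma'=\gamma+\beta_0$. Let $E'$ consist of the edges of $E$ inside $V'$, together with the pairs $xy$ for which both $y\in W(x)$ and $x\in W(y)$. For any pair outside $E'$, we can apply \eqref{row} in at least one of its two directions, and this gives (M1) for $Q'$. Since $h$ takes values in $Q\le P$, we have (M2) and $g'\equiv g\pmod P$. Since $\Delta(E')\le\Delta(E)+w-1$ and $|Q'|\le|Q|/2$, we have (M3).

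It remains to count $V\setminus V'$. Only vertices of $S_1$ have been embedded, so by \eqref{sizes} the number of used vertices is $O(d^3(|Q|+\lambda w)+\theta m)$. The bins hold $O(d^3(L+1))$ vertices. Each low class is disjoint from $V'$, so the low classes contain at most $3M\nu$ free vertices. Conflicts with the earlier neighbors of $z$, together with $X\setminus U$ and $U\setminus V'$, account for $O(d(L+1))$ more. As $L+1\le\lambda w$, this gives the bound in (a).
\end{proof}

\paragraph{Phase 2: generating $P$.}
Now assume that $Q\subset\Lambda$. We continue until all of $S_2$ is embedded. While $P\not\subset\Lambda$, we take a new vertex $u\in J_2$ and let $V'$ be the set of free vertices that conflict with no neighbor of $u$. This set is non-empty by Claim~\ref{room}. For $y,y'\in V'$, (M1) and (M2) give
\[c\big(y\,\varphi(N(u))\big)-c\big(y'\,\varphi(N(u))\big)\in k\big(g(y)-g(y')\big)+Q\subset P.\]
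If this difference lies outside $\Lambda$ for some $y,y'$, we reserve them as the candidates for $u$ and update $\Lambda$. By \eqref{steps}, we do not run out of vertices of $J_2$.

If there are no such $y,y'$, then $kg$ is constant on $V'$ modulo $P'=P\cap\Lambda$, and $Q\le P'\subsetneq P$. Fix $y_0\in V'$. Then
\[\big(V',\ Q,\ P',\ g-g(y_0),\ \gamma+2g(y_0),\ E[V']\big)\]
is a model. The set $V\setminus V'$ consists of the used vertices, the bins, and at most $kL$ conflicting vertices. So outcome (b) holds by \eqref{sizes}.

\subsection{Completing the embedding}

\begin{proof}[Proof of Lemma~\ref{embed}]
Run the phases above. If neither (a) nor (b) occurs, we reach $P\subset\Lambda$. Embed the rest of $G-J$ by the rules. Then map each vertex of $J$ that belongs to no gadget to a free vertex that conflicts with none of its neighbors. Claim~\ref{room} shows that all of this is possible.

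Choose any alternative in each gadget. This extends $\varphi$ to an injection of $V(G)$ that maps no edge into $E$. By (M1),
\[\sum_{uv\in E(G)}c(\varphi(u)\varphi(v))\equiv m\gamma+\sum_{v\in V(G)}d_G(v)\,g(\varphi(v))\pmod P.\]
Here $m\gamma=0$, since $\rho$ divides $m$. Each vertex of $J$ has degree $k$, and so contributes an element of $P$ by (M2). Each block is mapped into a single class, and its degree sum is congruent to $0$ or $2m$ modulo $k$. So each block also contributes an element of $P$.

Thus every choice of alternatives gives an edge sum in $P$. The set of these sums also contains a coset of $\Lambda\supset P$. It is therefore all of $P$, and some choice has sum $0$.
\end{proof}

\section{Conclusion}

Theorem~\ref{main} reduces Conjecture~\ref{conj} to graphs in which $(\log m)^7$ vertices meet almost every edge. We did not try to optimize the powers of the logarithm, but our method needs some hypothesis of this kind. In Phase 1 we can only guarantee one enlargement of $\Lambda$ per owner, whereas a chain of subgroups of $\Gamma$ can have length $\log|\Gamma|$.

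The following special case, which we could not settle, seems to contain the main remaining difficulty. Let $H$ be a fixed graph with all degrees even, let $t$ be odd, and let $G$ be the disjoint union of $H$ and $K_{2,t}$, with $e(G)=2^r$. Is $R(G,\ZZ_2^r)=O_H(2^r)$? A coloring of the form $c(xy)=g(x)+g(y)$ forces the two vertices of degree $t$ to receive the same value of $g$. So they cannot be placed freely, and they are the only vertices that own many gadgets.

It would also be interesting to find the best constant $C$ for nearly cyclic groups. It is at least $2^{\Omega(d)}$, while our proof applies Theorem~\ref{lee} with many colors and gives a much larger value.

\end{document}
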